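\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\bfb{{\mathbf b}}\def\bfh{{\mathbf h}}\def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}\def\bftet{{\boldsymbol\theta}}
\def\calA{{\mathcal A}}\def\calD{{\mathcal D}}\def\calE{{\mathcal E}}
\def\calF{{\mathcal F}}\def\calI{{\mathcal I}}\def\calP{{\mathcal P}}
\def\calQ{{\mathcal Q}}\def\calS{{\mathcal S}}\def\calX{{\mathcal X}}
\def\calZ{{\mathcal Z}}
\def\dbC{{\mathbb C}}\def\dbQ{{\mathbb Q}}\def\dbR{{\mathbb R}}
\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\grF{{\mathfrak F}}\def\grK{{\mathfrak K}}\def\grk{{\mathfrak k}}
\def\grM{{\mathfrak M}}\def\grN{{\mathfrak N}}\def\grn{{\mathfrak n}}
\def\alp{\alpha}\def\bet{\beta}\def\gam{\gamma}\def\del{\delta}
\def\lam{\lambda}\def\kap{\kappa}\def\eps{\varepsilon}
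\def\le{\leqslant}\def\ge{\geqslant}\def\d{{\,{\rm d}}}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title[Pairs of diagonal equations at the convexity barrier]{Pairs of diagonal equations, one cubic and one quadratic, at the convexity barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11P55, 11L15, 11N37}
\keywords{Weyl sums, Hardy-Littlewood method, Hasse principle}
\begin{abstract}
We show that the tenth moment of the Weyl sum of length $X$ with argument $\alp x^3+\bet x^2$ has exact order $X^5$, and that on the minor arcs there is square-root cancellation in every moment of order less than $72/7$. We deduce the non-singular Hasse principle for pairs of diagonal equations, one cubic and one quadratic, in ten variables, exactly two of which are absent from the cubic equation.
\end{abstract}
\maketitle

\section{Introduction}
A system of diagonal equations of total degree $K$ in $s$ variables should have about $B^{s-K}$ integral solutions of height at most $B$, whereas square-root cancellation on the minor arcs yields an error of order $B^{s/2}$. For one cubic and one quadratic equation these quantities meet at $s=10$. This is the convexity barrier, and Wooley \cite{Woo2015} has settled the solubility problem for all $s\ge11$. In this paper we work on the barrier itself. We find the exact order of the critical mean value, and we prove the Hasse principle for a class of systems in ten variables.

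In the notation of \cite{Woo2015}, the equations are
\begin{equation}\label{1.1}
\Theta(\bfx,\bfy)=\sum_{i=1}^la_ix_i^3+\sum_{j=1}^mc_jy_j^3=0,\qquad
\Phi(\bfx,\bfz)=\sum_{i=1}^lb_ix_i^2+\sum_{k=1}^nd_kz_k^2=0,
\end{equation}
with non-zero integral coefficients, and $s=l+m+n$. Let $N(B)$ count the integral solutions in $[-B,B]^s$.

\begin{theorem}\label{t1}
Let $s=10$ and $n=2$, and suppose that \eqref{1.1} has a non-singular solution in $\dbR$ and in every field $\dbQ_p$. Then \eqref{1.1} has a non-zero integral solution. If in addition $m\le5$, then $N(B)\gg B^5$.
\end{theorem}

Earlier results of this kind require $s\ge14$ \cite{Woo1991}, $s\ge13$ \cite{Woo1998} and $s\ge11$ \cite[Theorems 1.1 and 1.2]{Woo2015}. The lower bound in the last paper also carries the condition $m\le5$. With ten variables a $p$-adic hypothesis is needed. For $p\equiv1\pmod3$, take anisotropic diagonal forms over $\dbQ_p$, one cubic in six variables and one quadratic in four others. By compactness, the pair remains insoluble when absent terms are inserted with coefficients that are high powers of $p$.

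When $n\ge3$, the Hasse-Minkowski theorem reduces \eqref{1.1} to a problem of weak approximation for the cubic equation. Thus $n=2$ is the largest value of $n$ for which the quadratic equation can impose conditions at infinitely many primes. We have not been able to treat $s=10$ with $n\le1$, so the Hasse principle for a general pair in ten variables is left open.

Theorem \ref{t1} rests on new estimates for Weyl sums. Write $e(z)=e^{2\pi iz}$, and put
$$\grF(\alp,\bet)=\sum_{1\le x\le X}e(\alp x^3+\bet x^2),\qquad T_u(X)=\int_0^1\!\!\int_0^1|\grF(\alp,\bet)|^{2u}\d\alp\d\bet.$$

\begin{theorem}\label{t2}
For every $u>0$ one has $T_u(X)\asymp X^u+X^{2u-5}$. In particular, $T_5(X)\asymp X^5$.
\end{theorem}

The bound $T_5(X)\ll X^{31/6+\eps}$ is part of \cite[Theorem 1.3]{Woo2015}. Wooley \cite{Woo2026} has recently improved it to $T_5(X)\ll X^{5+\eps}$, and has obtained the correct order of $T_u(X)$ for $u>5$. By H\"older's inequality, Theorem \ref{t2} gives $N(B)\ll B^5$ for every system \eqref{1.1} with $l=s=10$. By Cauchy's inequality, it shows that $(x_1^2+\ldots+x_5^2,\,x_1^3+\ldots+x_5^3)$ takes $\gg X^5$ values for $1\le x_i\le X$, a positive proportion of those available.

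Even Theorem \ref{t2} does not suffice for our proof of Theorem \ref{t1}, and we have to pass beyond the tenth moment. Let
$$F(\alp,\bet,\gam;X)=\max_{I}\Bigl|\sum_{x\in I}e(\alp x^3+\bet x^2+\gam x)\Bigr|,$$
where $I$ runs over the subintervals of $[1,X]$.

\begin{theorem}\label{t3}
Uniformly for $\gam\in\dbR$ and $1\le\lam\le X^{7/24}$, one has
$$\mes\{(\alp,\bet)\in[0,1)^2:F(\alp,\bet,\gam;X)>\lam X^{1/2}\}\ll\lam^{\eps-72/7}.$$
\end{theorem}

It follows that for $r<72/7$ the integral of $|\grF|^r$ over the set where $|\grF|\le X^{19/24}$ is $O(X^{r/2})$. This set contains the usual minor arcs.

The shifting argument of \cite[\S3]{Woo2015} relates Theorem \ref{t3} to the number $Z$ of integers $z\le X$ at which a quadratic polynomial lies within $1/X$ of an integer. By \cite[Lemma 2.1]{Woo2026}, the sixth moment of $Z$ is $O(X^\eps)$. Our main new idea is to multiply the polynomial by many primes. This shows that, apart from a degenerate contribution, $Z$ has bounded moments of all orders below seven. The argument is given in \S3. It uses estimates, proved in \S2, that are modelled on the refined decoupling of Guth, Iosevich, Ou and Wang \cite{GIOW} and on the use of square functions by Guth, Maldague and Wang \cite{GMW}. For recent work on the removal of $\eps$-losses in the case of the parabola, see \cite{DFGGL,Du}. Theorems \ref{t2} and \ref{t3} are deduced in \S4. In \S\S5--7 we show that the values of a quadratic form on the zeros of $\Theta$ are well distributed to any sparse set of moduli of size $O(X)$. In \S8 we deduce Theorem \ref{t1}, following Hooley's treatment of a prime and two squares \cite{Hoo1957} and using the twisted $\Delta$-function in the manner of de la Bret\`eche and Tenenbaum \cite{BT2013}.

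We write $\dbT=\dbR/\dbZ$, and $\oint$ denotes integration over the relevant torus. We often use the fact that an integral matrix of rank $j$ carries Haar measure on $\dbT^k$ to Haar measure on $\dbT^j$. The parameter $X$ is a positive integer. Statements involving $\eps$ hold for each $\eps>0$, and implicit constants may depend on $\eps$ and on the system \eqref{1.1}. The functions $\tau$ and $\omega$ count divisors and distinct prime divisors.

\section{Auxiliary estimates for large values}
In this section $p=5$, $k\in\{2,3\}$ and $t=k(k+1)/2$. For $\bftet\in\dbT^{k+1}$ we write $\phi(z)=\theta_0+\theta_1z+\ldots+\theta_kz^k$. We start from a congruence form of Vinogradov's mean value theorem, due to Wooley.

\begin{lemma}\label{l2.1}
For each $\eps>0$ there is a power $q=p^h$, with $h\ge1$, having the following property. Let $(c_y)_{y\in\dbZ}$ be a finitely supported complex sequence, and for $\xi$ modulo $q$ let $w_\xi>0$ and
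$$g_\xi(\bfb)=\sum_{y\equiv\xi\ (\mathrm{mod}\ q)}c_y\,e\bigl((b_1y+\ldots+b_ky^k)/q^k\bigr).$$
Then
$$\Bigl(\sum_\xi w_\xi\Bigr)^{1-t}\sum_{\bfb\bmod q^k}\Bigl|\sum_\xi g_\xi(\bfb)\Bigr|^{2t}\le q^\eps\sum_\xi w_\xi^{1-t}\sum_{\bfb\bmod q^k}|g_\xi(\bfb)|^{2t}.$$
\end{lemma}

\begin{proof}
When $w_\xi=\sum_{y\equiv\xi}|c_y|^2$, this is \cite[Corollary 3.2]{Woo2019} for the modulus $p^{kh}$, with $h$ large enough to absorb the implicit constant (see also \cite[Theorem 6.1]{JL}). In general, by homogeneity, we may suppose that $w_\xi\ge\sum_{y\equiv\xi}|c_y|^2$ for all $\xi$. We can then achieve equality, without changing $g_\xi$, by inserting two opposite coefficients at unused indices $y$ and $y+q^k$ in the class $\xi$.
\end{proof}

We iterate this inequality, taking square functions for the weights.

\begin{lemma}\label{l2.2}
Let $\eps$ and $q$ be as in Lemma \ref{l2.1}, and let $Q=q^J$ with $J\ge k$. Suppose that $\psi:\dbT\to\dbC$ is bounded and measurable, and that $\sum_{b=1}^p\psi(x+b/p)=0$ for all $x$. Put
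$$G(\bftet)=\sum_{1\le z\le X}\psi(\phi(z)),\qquad S(\bftet)=\sum_{b=1}^{q^k}\sum_{a=1}^Q\Bigl|\sum_{\substack{1\le z\le X\\ z\equiv a\ (\mathrm{mod}\ Q)}}\psi(\phi(z)+b/q^k)\Bigr|^2.$$
Then for all positive $U$ and $V$, with an implicit constant depending only on $q$, one has
$$\mes\{\bftet:|G(\bftet)|\ge U,\ S(\bftet)\le V\}\ll Q^\eps U^{-2t}V^{t-1}\oint S.$$
\end{lemma}

\begin{proof}
The function $\psi$ is the sum, over $c$ modulo $q^k$, of the functions
$$\psi^{(c)}(x)=q^{-k}\sum_{b=1}^{q^k}e(-bc/q^k)\psi(x+b/q^k),$$
and these vanish when $p\mid c$. Fix $c$ with $p\nmid c$, and note that $\psi^{(c)}(x+q^{-k})=e(c/q^k)\psi^{(c)}(x)$. For a residue class $\xi$ modulo $q^j$, with $0\le j\le J$, let $G_\xi$ be the sum of $\psi^{(c)}(\phi(z))$ over $z\in\xi\cap[1,X]$. Fix $\eta>0$, and let $S_\xi$ be the sum of $|G_\zeta|^2+\eta$ over the classes $\zeta$ modulo $Q$ contained in $\xi$. Put
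$$I_j=\sum_{\xi\bmod q^j}\oint|G_\xi|^{2t}S_\xi^{1-t}.$$

Suppose that $j\le J-k$ and $\xi=a+q^j\dbZ$. For $1\le b_i\le q^k$, translate $\bftet$ by the coefficient vector of the polynomial $q^{-k}\sum_{i=1}^kb_i((z-a)/q^j)^i$. The term of $G_\xi$ with $z=a+q^jy$ is then multiplied by $e(c(b_1y+\ldots+b_ky^k)/q^k)$. This factor is constant on each class modulo $Q$. Hence the numbers $S_{\xi'}$, for the classes $\xi'\subset\xi$ modulo $q^{j+1}$, are unchanged. Apply Lemma \ref{l2.1} with these numbers as weights, integrate over $\bftet$ and sum over $\xi$. We obtain $I_j\le q^\eps I_{j+1}$.

When $j=J-k+1$, Cauchy's inequality gives $|G_\xi|^2\le q^{k-1}S_\xi$. Therefore $I_0\ll Q^\eps\oint S_\dbZ$. Also $S_\dbZ\le S+Q\eta$, again by Cauchy's inequality. If $|G|\ge U$, then $|G_\dbZ|\ge q^{-k}U$ for some $c$. The lemma follows from Markov's inequality on letting $\eta\to0$.
\end{proof}

\begin{lemma}\label{l2.3}
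When $2<r<12$, one has $\oint F(\alp,\bet,\gam;X)^r\d\alp\d\bet\d\gam\ll_rX^{r/2}$.
\end{lemma}

\begin{proof}
Take $k=3$ and $\psi(x)=e(x)$ in Lemma \ref{l2.2}. Then $q^{-3}S-X$ is the sum of $e(\phi(z)-\phi(z'))$ over the pairs $z\ne z'$ with $z\equiv z'\pmod Q$. There are at most $X^2/Q$ such pairs, and they give distinct non-trivial characters of $\dbT^4$. Thus $\oint S=q^3X$ and $\mes\{S>2q^3X\}\le1/Q$. Given $\lam\ge1$, we choose $Q\asymp\lam^{12}$ and find that $\mes\{|G|\ge\lam X^{1/2}\}\ll\lam^{\eps-12}$. Hence $\|G\|_r\ll X^{1/2}$.

By translation invariance, the sum over any interval of length $2^j$ has $L^r$-norm $O(2^{j/2})$. Every subinterval of $[1,X]$ is a disjoint union of dyadic intervals, at most two of each length. Hence $\|F\|_r\ll\sum_{2^j\le X}(X/2^j)^{1/r}2^{j/2}\ll X^{1/2}$.
\end{proof}

From now on $k=2$. Let
$$\calZ_K(\bftet)=\{z\in\dbZ\cap[1,X]:\|\phi(z)\|\le K/X\},\qquad Z_K(\bftet)=|\calZ_K(\bftet)|.$$
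For $z\ne z'$, the values $\phi(z)$ and $\phi(z')$ are independent and uniformly distributed on $\dbT$.

\begin{lemma}\label{l2.4}
When $1\le K\le X/16$ and $M\ge16K$, one has $\mes\{Z_K\ge M\}\ll KM^{\eps-4}$.
\end{lemma}

\begin{proof}
Let $\psi_0$ be the indicator function of $\|x\|\le K/X$, and put
$$\psi_v(x)=p^{-v}\sum_{b=1}^{p^v}\psi_0(x+b/p^v),\qquad W_v=\sum_{1\le z\le X}\psi_v(\phi(z)).$$
Then $W_0=Z_K$. Since $0\le\psi_v\le2K/X+p^{-v}$, pairwise independence shows that $W_v$ has mean $2K$ and variance at most $2Kp^{-v}$. Take $q=p^h$ from Lemma \ref{l2.1}, choose $n$ with $p^n\asymp M^2$, and choose $Q=q^J\asymp M^9$ with $J\ge2$.

We discard those $\bftet$ for which $W_v>M/2$ for some $v\in[n,n+2h]$. We also discard those for which there are two distinct integers $z\in[1,X]$, congruent modulo $Q$, with $\psi_{n+2h}(\phi(z))\ne0$. The measure discarded is
$$\ll Kp^{-n}M^{-2}+(X^2/Q)(Kp^n/X)^2\ll KM^{-4}.$$

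For $v<n$ we have $\psi_v(x)-\psi_{v+1}(x)=\psi(p^vx)$, where $\psi$ satisfies the hypotheses of Lemma \ref{l2.2}. In the notation of that lemma, $W_v-W_{v+1}=G(p^v\bftet)$. Write $S_v=S(p^v\bftet)$. Since $\psi$ has mean zero, pairwise independence gives $\oint S_v\ll K$. Moreover, for integral $b$,
$$|\psi(p^vx+b/q^2)|\le\min\{1,q^2\psi_{v+2h}(x)\}.$$
If $\bftet$ has not been discarded, each inner sum in $S_v$ has at most one non-zero term, and so $S_v\ll W_{v+2h}$.

Consider such a $\bftet$ with $Z_K\ge M$. The maximum of $W_v$ over $0\le v\le n+2h$ lies in $[M',2M')$ for some $M'=2^jM$ with $j\ge0$, and it is attained at an index below $n$. As $W_n\le M/2$, there is some $v<n$ with $W_v-W_{v+1}\ge M'/(2n)$, and for this index $S_v\ll M'$. By Lemma \ref{l2.2}, the set of $\bftet$ belonging to a given $M'$ has measure $O(n^7Q^\eps K(M')^{-4})$. We finish by summing over $j$.
\end{proof}

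\section{Small fractional parts of quadratic polynomials}
We now improve the exponent $4$ in Lemma \ref{l2.4} when $K=1$. Let $\langle x\rangle$ be the representative of $x$ modulo $1$ in $(-\frac12,\frac12]$. By a \emph{quadruple} we mean a vector $\bfz$ of four distinct integers in $[1,X]$. The equations
\begin{equation}\label{3.1}
h_1z_1^j+\ldots+h_4z_4^j=0\qquad(0\le j\le2)
\end{equation}
have a unique primitive integral solution $\bfh=\bfh(\bfz)$ with $h_1>0$. Each $h_i$ is non-zero, and divides the Vandermonde determinant of the other three coordinates of $\bfz$. Put $|\bfh|=\max|h_i|$ and
$$V(\bftet,\bfz)=h_1\langle\phi(z_1)\rangle+\ldots+h_4\langle\phi(z_4)\rangle.$$
This is an integer. If we lift $\bftet$ to $\dbR^3$, it vanishes precisely when the four lattice points $(z_i,\phi(z_i)-\langle\phi(z_i)\rangle)$ lie on the graph of a polynomial of degree at most two.

\begin{lemma}\label{l3.1}
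Given a quadruple $\bfz$, let $w(v)$ be the measure of the set of $\bftet$ with $\bfz\in\calZ_1(\bftet)^4$ and $V(\bftet,\bfz)=v$. Then for every natural number $d$,
$$w(0)\le8X^{-3}|\bfh|^{-1}\quad\text{and}\quad\sum_{v\ne0,\ d\mid v}w(v)\le16X^{-4}d^{-1}.$$
\end{lemma}

\begin{proof}
The vector $(\phi(z_i))_i$ is uniformly distributed on the subtorus $\bfh\cdot\bfx=0$ of $\dbT^4$, whose Haar measure is ${\rm d}x_1\d x_2\d x_3/|h_4|$. Hence $w$ is the restriction to $\dbZ$ of the convolution of the four functions $|h_i|^{-1}\mathbf 1_{[-|h_i|/X,|h_i|/X]}$. This convolution is bounded by $(2/X)^3/|\bfh|$. It is even, is non-increasing on $[0,\infty)$, and has integral $(2/X)^4$. Both claims follow.
\end{proof}

Call $\bftet$ \emph{$\mu$-degenerate} if at least $\mu/2$ of the points $(z,\phi(z)-\langle\phi(z)\rangle)$, with $z\in\calZ_1(\bftet)$, lie on the graph of one polynomial $R$ of degree at most two.

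\begin{lemma}\label{l3.2}
When $8\le\mu\le X$, the $\mu$-degenerate points have measure $O(\mu^{-7}+X^{\eps-1}\mu^{-5})$.
\end{lemma}

\begin{proof}
Suppose first that $\mu<X^{1/40}$. By Lemma \ref{l3.1}, the measure is $\ll X^{-3}\sum_\bfz|\bfh(\bfz)|^{-1}$. As in \cite[Lemma 2.1]{Woo2015}, the equations \eqref{3.1} imply that
$$h_1h_2(z_1-z_2)^2=h_3h_4(z_3-z_4)^2.$$
Thus $h_1h_2h_3h_4$ is a square, and only $O(H^{2+\eps})$ vectors $\bfh$ with $H\le|\bfh|<2H$ occur. Fix one, and relabel so that $h_1+h_2\ne0$. The last identity and the equation
$$h_1(z_1-z_2)+h_3(z_3-z_4)+(h_1+h_2)(z_2-z_4)=0$$
confine $(z_1-z_4,z_2-z_4,z_3-z_4)$ to two lines through the origin. Since $\bfh(\bfz)$ is invariant under translation and dilation of $\bfz$, a primitive vector on a line that occurs has length $\gg H^{1/3}$. So $\bfh$ arises from $O(X^2H^{-1/3})$ quadruples. Summing over powers of two $H\le X^3$, we bound the measure by
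$$X^{\eps-3}\sum_H\min\{H^{2/3}X^2,\,X^4/H\}\ll X^{\eps-1/5}\ll\mu^{-7}.$$

Now let $\mu\ge X^{1/40}$. By interpolation, the coefficients of $R$ have a common denominator not exceeding $X^3$. For each prime $p$, the set of $z\in\dbZ_p$ with $R(z)\in\dbZ_p$ is a union of at most two residue classes. Indeed, if $R=c(z-\rho_1)(z-\rho_2)$, then $|R(z)|_p$ is the smaller of the two numbers
$$|c|_p|z-\rho_i|_p\max\{|z-\rho_i|_p,|\rho_1-\rho_2|_p\}\qquad(i=1,2),$$
and the case of lower degree is clear. Hence $\{z\in\dbZ:R(z)\in\dbZ\}$ is a union of $O(X^\eps)$ arithmetic progressions. The real $z$ with $|\phi(z)-R(z)|\le1/X$ form at most two intervals. With $J=\lfloor\mu X^{-2\eps}\rfloor$, one of these intervals therefore contains a progression $z_0+dj$ $(0\le j\le J)$ in $[1,X]$ on which $R$ is integral. We may assume that $J\ge2$.

Here $1\le d\le X/J$. For each $d$ we can write $z_0=z_1+dj_0$, where $0\le j_0<J$ and $z_1$ belongs to a fixed set of $O(X/J)$ integers. The polynomial $2R(z_1+dj)$ lies in $\dbZ[j]$. The polynomial $(\phi-R)(z_1+dj)$ is bounded by $1/X$ on $[j_0,j_0+J]$, so its coefficient of $j^i$ is $O(X^{-1}J^{-i})$. For given $z_1$ and $d$, this restricts the coefficients of $2\phi(z_1+dj)$, and hence $\bftet$, to a set of measure $O(X^{-3}J^{-3})$. The total is $O(X^{-1}J^{-5})$.
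\end{proof}

\begin{lemma}\label{l3.3}
For $\mu\ge1$ one has $\mes\{Z_1\ge\mu\}\ll\mu^{\eps-7}+X^{\eps-1}\mu^{-5}$.
\end{lemma}

\begin{proof}
We may suppose that $\mu$ is large and that $\mu\le X$. Put $K=\mu/16$ and $r=\lceil\log\mu\rceil$, and let $\calP$ be the set of primes in $(K/2,K]$. Then $|\calP|\gg\mu/\log\mu$ and $\sum_{\ell\in\calP}1/\ell\le1$. Let $\calA$ be the set of $\bftet$ with $Z_1(\bftet)\ge\mu$ that satisfy the following conditions:
\begin{enumerate}
\item[(i)] $\bftet$ is not $\mu$-degenerate;
\item[(ii)] each non-zero value $V(\bftet,\bfz)$, for a quadruple $\bfz\in\calZ_1(\bftet)^4$, has fewer than $r$ divisors in $\calP$;
\item[(iii)] each non-zero difference of elements of $\calZ_1(\bftet)$ has fewer than $r$ divisors in $\calP$;
\item[(iv)] $Z_K(\ell\bftet)\le\mu^3$ for all $\ell\in\calP$.
\end{enumerate}
The sum of $1/d$ over products $d$ of $r$ distinct primes from $\calP$ is at most $1/r!$. By Lemma \ref{l3.1} and pairwise independence, conditions (ii) and (iii) therefore fail on a set of measure $O(1/r!)$, which is $O(\mu^{-7})$. By Lemma \ref{l2.4}, condition (iv) fails on a set of measure $O(\mu^{\eps-10})$. In view of Lemma \ref{l3.2}, it remains to bound $\mes\calA$.

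Let $\calA(\bfz)$ be the set of $\bftet\in\calA$ with $\bfz\in\calZ_1(\bftet)^4$ and $V(\bftet,\bfz)\ne0$. Let $\calP(\bfz)$ be the set of $\ell\in\calP$ modulo which $z_1,z_2,z_3$ are distinct. By (i), each $\bftet\in\calA$ lies in $\gg\mu^4$ of the sets $\calA(\bfz)$. By (iii), we have $|\calP(\bfz)|\ge|\calP|-3r$ for each of these. Hence
\begin{equation}\label{3.2}
\sum_\bfz\sum_{\ell\in\calP(\bfz)}\ell^3\mes\calA(\bfz)\gg\mu^{8-\eps}\mes\calA.
\end{equation}

When $\ell\in\calP(\bfz)$, multiplication by $\ell$ is injective on $\calA(\bfz)$. For if two points have the same image, the difference of their polynomials is $P/\ell$ with $P\in\dbZ[z]$, and $\|P(z_i)/\ell\|\le2/X<1/\ell$. Then $P$ has three distinct roots modulo $\ell$, and so vanishes modulo $\ell$. It follows that $\mes(\ell\calA(\bfz))=\ell^3\mes\calA(\bfz)$.

Suppose that $\bftet'=\ell\bftet$ with $\bftet\in\calA(\bfz)$. Then $\calZ_1(\bftet)\subseteq\calZ_K(\bftet')$, so that $\bfz\in\calZ_K(\bftet')^4$ and $\mu\le Z_K(\bftet')\le\mu^3$. Also $V(\bftet',\bfz)=\ell V(\bftet,\bfz)$. By (ii), this integer has at most $r$ divisors in $\calP$, and $\ell$ is one of them. Thus a given pair $(\bftet',\bfz)$ arises from at most $r$ primes $\ell$. By Lemma \ref{l2.4}, the left hand side of \eqref{3.2} is consequently at most
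$$r\int_{\mu\le Z_K\le\mu^3}Z_K(\bftet')^4\d\bftet'\ll\mu^{1+\eps}.$$
We conclude that $\mes\calA\ll\mu^{\eps-7}$.
\end{proof}

\section{Sharp mean value estimates for exponential sums}
\begin{proof}[The proof of Theorem \ref{t3}]
Let $\calE$ be the set to be measured, and let $\calE'$ be the set of $(\alp,\bet,\gam')\in\dbT^3$ with $(\alp,\bet)\in\calE$ and $\|\gam'-\gam\|\le1/X$. By partial summation, there is an absolute constant $c>0$ with $F(\alp,\bet,\gam';X)\ge c\lam X^{1/2}$ on $\calE'$. The substitution $x\mapsto x+z$ acts on the coefficients by the measure-preserving map
$$\Lambda_z(\alp,\bet,\gam')=(\alp,\ \bet+3\alp z,\ \gam'+2\bet z+3\alp z^2).$$
Suppose that $1\le z\le X$ and $\Lambda_z(\alp,\bet,\gam')\in\calE'$. Then $z\in\calZ_1(\gam'-\gam,2\bet,3\alp)$, and $(\alp,\bet,\gam')$ lies in the set $\mathcal U$ on which $F(\alp,\bet,\gam';2X)\ge c\lam X^{1/2}$. Summing over $z$, we obtain
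$$\mes\calE\ll\int_{\mathcal U}Z_1(\gam'-\gam,2\bet,3\alp)\d\alp\d\bet\d\gam'.$$
Lemma \ref{l2.3} gives $\mes\mathcal U\ll\lam^{\eps-12}$. Put $\mu=\lam^{12/7}$, and apply Lemma \ref{l3.3} on the part of $\mathcal U$ where $Z_1>\mu$. Then
$$\mes\calE\ll\mu\lam^{\eps-12}+\mu^{\eps-6}+X^{\eps-1}\mu^{-4}.$$
The hypothesis on $\lam$ says that $\mu^2\le X$, and the theorem follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t2}]
There is a set of major arcs $\grM\subset[0,1)^2$ such that $\int_\grM|\grF|^r\ll X^{r-5}$ for $r>9$, and such that $\grF\ll X^{3/4+\eps}$ outside $\grM$. See \cite[equation (3.7) and the display following it]{Woo2015}, which rest on \cite{Woo1991}. Since $10<72/7$, Theorem \ref{t3} shows that the complement of $\grM$ contributes $O(X^5)$ to $T_5(X)$. Thus $T_5(X)\ll X^5$. The upper bound follows for $u<5$ by H\"older's inequality, and for $u>5$ from $|\grF|\le X$. Since $T_1(X)=X$ and $T_2(X)\ll X^2$, H\"older's inequality also gives $T_u(X)\gg X^u$. Finally, a small box at the origin contributes $\gg X^{2u-5}$.
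\end{proof}

\section{Preliminary reduction of the diagonal equations}
We assume henceforth the hypotheses of Theorem \ref{t1}. A non-singular local solution has $(\bfx,\bfz)\ne\mathbf0$, so $\Phi$ has a non-trivial integral zero $(\bfx_0,\bfz_0)$. If $m\ge6$, then $\Theta(t\bfx_0,\bfy)$ is a diagonal cubic form in at least seven variables $t,\bfy$. By Baker's theorem \cite{Bak1989} it has a non-trivial integral zero, and $(t\bfx_0,\bfy,t\bfz_0)$ solves \eqref{1.1}.

We may therefore suppose that $m\le5$. We rename the variables, and write the system as
\begin{equation}\label{5.1}
\Theta(\bfx)=\sum_{i=1}^8a_ix_i^3=0,\qquad Q(\bfx)+d_1z_1^2+d_2z_2^2=0,\qquad Q(\bfx)=\sum_{i=1}^8b_ix_i^2,
\end{equation}
where now exactly $m$ of the $b_i$ vanish. We order the variables so that $b_1b_2b_3\ne0$, and so that $b_8=0$ if and only if $m\ge3$. Put $D=-d_1d_2$.

Over $\overline\dbQ$ the second equation takes the shape $uv=Q(\bfx)$, and $\Theta$ is irreducible and does not divide $Q$. So the variety \eqref{5.1} is geometrically irreducible, and its points over each completion of $\dbQ$ are Zariski dense. For each place $v$ there is thus a zero $\bfx^{(v)}$ of $\Theta$, at which $x_1\cdots x_8Q(\bfx)\ne0$, satisfying the Hilbert symbol condition
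\begin{equation}\label{5.2}
(-d_1Q(\bfx),D)_v=1.
\end{equation}
By changing signs and scaling, we may take $\bfx^{(\infty)}$ positive and $\bfx^{(p)}\in\dbZ_p^8$.

Choose closed intervals $\calI_i\subset(0,\infty)$ about the $x_i^{(\infty)}$ on whose product $Q$ does not vanish. We arrange that, for all $x_i\in\calI_i$ $(i\ge2)$, the root $x_1$ of $\Theta(\bfx)=0$ is interior to $\calI_1$. Let $p_0$ be a sufficiently large constant, exceeding all the coefficients in absolute value. Take $t$ so large that, for all $p\le p_0$, it exceeds the valuation $\gam_p$ of $3a_1(x_1^{(p)})^2$, and $Q(\bfx)/Q(\bfx^{(p)})$ is the square of a $p$-adic unit whenever $\bfx\equiv\bfx^{(p)}\pmod{p^t}$. Put $W=\prod_{p\le p_0}p^t$.

Let $X$ be large. Let $\calX_i$ be the set of integers in $X\calI_i$ that are congruent to $x_i^{(p)}$ for all $p\le p_0$, modulo $p^t$ when $i=1$ and modulo $p^{2t}$ when $i\ge2$. In $\calX_8$ we keep only the integers with no prime factor exceeding $X^\eta$, where $\eta>0$ is a small constant. Such smooth numbers have positive density in each fixed progression (see \cite[\S5]{Vau1989}), so $|\calX_8|\gg X$. The device of a single smooth variable is taken from the treatment of systems of type C in \cite{Woo2015}. Implicit constants may depend on all these choices.

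Let $\calS$ be the set of zeros of $\Theta$ in $\calX_1\times\ldots\times\calX_8$. Each $\bfx\in\calS$ satisfies \eqref{5.2} for $v=\infty$ and for $v\le p_0$. Moreover $|Q(\bfx)|=Q_0\nu(\bfx)$, where $Q_0$ is a constant, $(\nu(\bfx),W)=1$ and $\nu(\bfx)\asymp X^2$. For $(d,W)=1$, let $A_d$ be the number of $\bfx\in\calS$ with $d\mid\nu(\bfx)$. Put
$$f_i(\alp,\bet)=\sum_{x\in\calX_i}e(a_i\alp x^3+b_i\bet x^2),\qquad\calF=f_1\cdots f_8.$$
By orthogonality,
\begin{equation}\label{5.3}
A_d=\frac1d\sum_{q\mid d}\Gamma(q),\qquad\text{where}\qquad\Gamma(q)=\sum_{\substack{a=1\\(a,q)=1}}^q\int_0^1\calF(\alp,a/q)\d\alp.
\end{equation}

Write $\|\cdot\|_r$ for the $L^r$-norm in $\alp$. By considering the underlying equations, we have, uniformly in $\bet$,
\begin{equation}\label{5.4}
\|f_i\|_4^4\ll X^2,\quad\|f_i\|_6^6\ll X^{7/2+\eps},\quad\|f_i\|_8^8\ll X^{5+\eps},\quad\|f_8\|_6^6\ll X^{13/4}.
\end{equation}
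The first bound follows from \cite{Hoo1963}, the next two from Hua's lemma and Cauchy's inequality, and the last from \cite[Theorem 1.2]{Woo2000}.

\begin{lemma}\label{l5.1}
Let $i\le7$ and $1\le H\le X^{3/4}$. Then $f_i(\alp,\bet)\ll X^{1+\eps}H^{-1/3}$, unless there is a natural number $r\le H$ with $\|r\alp\|\le HX^{-3}$ and also, if $b_i\ne0$, with $\|r\bet\|\le HX^{-2}$.
\end{lemma}

\begin{proof}
On detecting the congruence condition by characters, we write $f_i$ as a bounded combination of cubic Weyl sums over initial intervals of length $\asymp X$. If $|f_i|\ge X^{1+\eps}H^{-1/3}$, then \cite[Theorem 5.1]{Bak1986} supplies $r_0\ll HX^{-\eps}$ with $\|r_0a_i\alp\|\ll HX^{-3-\eps}$ and $\|r_0b_i\bet\|\ll HX^{-2-\eps}$. Take $r=r_0|a_i|\max\{1,|b_i|\}$.
\end{proof}

Let $\grN(H)$ be the set of $\alp\in\dbT$ with $\|r\alp\|\le HX^{-3}$ for some $r\le H$. It has measure $O(H^2X^{-3})$. Put $\grN=\grN(X^{3/4})$ and $\grn=\dbT\setminus\grN$. Then $\grN$ is the union of $O(\log X)$ \emph{shells} $\grN(H)\setminus\grN(H/2)$, on each of which $f_i\ll X^{1+\eps}H^{-1/3}$ for $i\le7$. On $\grn$ these sums are $O(X^{3/4+\eps})$, so $\int_\grn|f_i|^2|f_8|^6\d\alp\ll X^{19/4+\eps}$. H\"older's inequality and \eqref{5.4} now give
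\begin{equation}\label{5.5}
\int_\grn|f_i|^{8-u}|f_8|^u\d\alp\ll X^{5-u/24+\eps}\qquad(i\le7,\ 0\le u\le6).
\end{equation}

\section{The contribution of small denominators}
\begin{lemma}\label{l6.1}
For each $w\in\calX_8$ there are a number $M_w\asymp X^4$ and a real multiplicative function $\kap_w$, supported on integers coprime to $W$ and satisfying $|\kap_w(p^j)|\le p^{-3/10}$ for $j\ge1$, with the following property. The difference
$$E(q)=\Gamma(q)-\sum_{w\in\calX_8}M_w\kap_w(q)$$
is $O(qX^{5-1/70})$ whenever $q\le X^{1/2}$ and $(q,W)=1$.
\end{lemma}

\begin{proof}
Fix $a/q$ and put $P=X^{1/20}$. As major arcs we take the disjoint intervals $|\alp-b/r|\le PX^{-3}$ with $r\le P$ and $(b,r)=1$. Their complement is covered by $\grn$ and the shells with $H>P$. Such a shell contributes $O(X^{5+\eps}H^{-1/3})$ to the integral of $|\calF(\alp,a/q)|$. By \eqref{5.5}, the whole complement contributes $O(X^{5-1/60+\eps})$.

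Let $S_w(b/r,a/q)$ be the mean of $e(b\Theta(\bfx)/r+aQ(\bfx)/q)$ when $x_8=w$ and $x_1,\ldots,x_7$ run through their prescribed residue classes. Put
$$v_w(\theta)=W^{-13}\int_{X\calI_1\times\ldots\times X\calI_7}e(\theta\Theta(x_1,\ldots,x_7,w))\d x_1\ldots\d x_7.$$
On a major arc write $\alp=b/r+\theta$. We split each $f_i$ with $i\le7$ into classes modulo $W^2rq$, and replace sums by integrals, with an error $O(P^2q)$. This gives
$$\calF(\alp,a/q)=\sum_{w\in\calX_8}S_w(b/r,a/q)v_w(\theta)+O(X^7P^2q).$$
The error integrates to $O(X^4P^5q)=O(X^{19/4})$. Hua's estimate \cite[Chapter I]{Hua1965} shows that the mean of $e(R(x)/p^j)$ is $O(p^{-j/3})$ when $R\in\dbZ[x]$ has degree at most three and is non-constant as a polynomial modulo $p$. Hence $S_w\ll r^{\eps-7/3}$. Also $v_w(\theta)\ll X^7(1+X^3|\theta|)^{-7}$. Completing the sum and the integral, we obtain
$$\int_0^1\calF(\alp,a/q)\d\alp=\sum_{w\in\calX_8}J_w\sum_{r=1}^\infty\sum_{\substack{b=1\\(b,r)=1}}^rS_w(b/r,a/q)+O(X^{5-1/70}),$$
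where $J_w=\int_\dbR v_w(\theta)\d\theta$. By Fourier inversion and the choice of the $\calI_i$, the number $J_w$ is the integral of $W^{-13}|3a_1x_1^2|^{-1}$ over $x_2,\ldots,x_7$, with $x_1$ determined by $\Theta=0$. Thus $J_w\asymp X^4$.

After summation over $a$, the singular series becomes $\prod_p\sigma_p(j_p)$, where $p^{j_p}\|q$ and
$$\sigma_p(j)=\sum_{i=0}^\infty\ \sideset{}{^*}\sum_{b\bmod p^i}\ \sideset{}{^*}\sum_{a\bmod p^j}S_w(b/p^i,a/p^j),$$
the stars indicating reduced residues. These numbers are real. When $p\le p_0$, the value of $\Theta$ is equidistributed in $p^{t+\gam_p}\dbZ_p$ as $x_1$ runs through its class, whatever the other variables are in theirs. So $\sigma_p(0)=p^{t+\gam_p}$.

When $p>p_0$, Hua's estimate gives $\sigma_p(0)=1+O(p^{-4/3})$. Let $j\ge1$, and recall that $b_1b_2b_3\ne0$. The terms with $i=0$ involve three quadratic Gauss sums, and contribute $O(p^{-j/2})$. Those with a given $i\ge1$ contribute
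$$\ll p^{i+j}p^{-\max\{i,j\}}p^{-4i/3}\le p^{-i/3}.$$
Hence $\sigma_p(j)\ll p^{-1/3}$. These implicit constants are absolute and $p_0$ is large. We may therefore take $M_w=J_w\prod_p\sigma_p(0)$ and $\kap_w(p^j)=\sigma_p(j)/\sigma_p(0)$.
\end{proof}

The bound for $\kap_w$ implies that, uniformly in $w$,
\begin{equation}\label{6.1}
\sum_{q=1}^\infty|\kap_w(q)|q^{-3/4}\ll1.
\end{equation}
For $(d,W)=1$ we put $\pi_w(d)=d^{-1}\sum_{q\mid d}\kap_w(q)$. Then \eqref{5.3} becomes
\begin{equation}\label{6.2}
A_d=\sum_{w\in\calX_8}M_w\pi_w(d)+R_d,\qquad R_d=\frac1d\sum_{q\mid d}E(q).
\end{equation}
The function $\pi_w$ is multiplicative, and $|\pi_w(d)|\le\rho(d)/d$, where $\rho(d)=\prod_{p^j\|d}(1+jp^{-3/10})$.

\section{The contribution of large denominators}
Put $\del=10^{-3}$, and fix $L\ge1$. Implicit constants in this section may depend on $L$. Let $X^{1/100}\le Y\le LX$, and let $\calQ$ be a non-empty set of integers in $[Y,2Y)$. Our aim is the estimate
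\begin{equation}\label{7.1}
\sum_{q\in\calQ}q^{-1}|\Gamma(q)|\ll X^5(|\calQ|/X)^\del.
\end{equation}
Any contribution that is $O(X^{5-\del})$ is acceptable. Define a measure $\sigma$ on $\dbT^2$ by
$$\int G\d\sigma=\sum_{q\in\calQ}\frac1q\sum_{\substack{a=1\\(a,q)=1}}^q\int_0^1G(\alp,a/q)\d\alp.$$
When $G\ge0$ we may drop the condition $(a,q)=1$. The frequency $n$ in $\bet$ then receives as weight the number of $q\in\calQ$ dividing $n$. This is $|\calQ|$ for $n=0$, and $O(X^\eps)$ for $0<|n|\ll X^2$. In particular, if $G$ is the squared modulus of a product of the $f_i$, then
\begin{equation}\label{7.2}
\int G\d\sigma\ll|\calQ|\oint G+X^\eps\int_0^1G(\alp,0)\d\alp.
\end{equation}

Let $f$ denote any $|f_i|$ with $i\le7$ and $b_i\ne0$. Let $g$ denote any $|f_i|$ with $i\le7$ and $b_i=0$, or zero if there is none. Put $h=|f_8|$ and $U=f^6+f^2g^4$. By Theorem \ref{t2}, the first bound in \eqref{5.4}, and the estimate $\int_0^1f^4\d\bet\ll X^{2+\eps}$, we have $\oint U\ll X^3$ and $\oint f^2U\ll X^{4+\eps}$. So \eqref{7.2} and \eqref{5.4} give
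\begin{equation}\label{7.3}
\int U\d\sigma\ll|\calQ|X^3+X^{7/2+\eps},\qquad\int f^2U\d\sigma\ll X^{5+\eps}.
\end{equation}
The fractions $a/q$ are spaced $\gg X^{-2}$ apart. The large sieve inequality, applied to $f_i^5$ as a function of $\bet$, combines with Theorem \ref{t2} to give
\begin{equation}\label{7.4}
\int|f_i|^{10}\d\sigma\ll X^7/Y\qquad(b_i\ne0).
\end{equation}
Finally, when $\bet=a/q$ and $H\le X^{3/4}$, the inequality $\|r\bet\|\le HX^{-2}$ of Lemma \ref{l5.1} forces $q\mid r$.

\begin{lemma}\label{l7.1}
The estimate \eqref{7.1} holds when $m\le2$.
\end{lemma}

\begin{proof}
Here $|\calF|$ is bounded by a sum of $O(1)$ terms $f^7h$ and $f^5g^2h$, so it suffices to estimate $\int U^{1/2}f^4h\d\sigma$. Since $b_8\ne0$, we find from \eqref{7.2} that
\begin{equation}\label{7.5}
\int h^6\d\sigma\ll YX^3+X^{13/4+\eps},\qquad\int h^8\d\sigma\ll X^{5+\eps}.
\end{equation}

Let $\grK(H)$ be the set of $(\alp,a/q)$ for which some multiple $r\le H$ of $q$ satisfies $\|r\alp\|\le HX^{-3}$. It is empty for $H<Y$, and has $\sigma$-measure $O(H^2X^{\eps-3})$. Put $\grK=\grK(X^{3/4})$. Lemma \ref{l5.1} and a dyadic dissection give $\int_\grK f^8\d\sigma\ll X^{5+\eps}Y^{-2/3}$. So the contribution of $\grK$ is at most
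$$\Bigl(\int f^2U\d\sigma\Bigr)^{1/2}\Bigl(\int_\grK f^8\d\sigma\Bigr)^{3/8}\Bigl(\int h^8\d\sigma\Bigr)^{1/8}\ll X^{5+\eps}Y^{-1/4},$$
which is acceptable.

On the rest $\grk$ of the support of $\sigma$ we have $f\ll X^{3/4+\eps}$. If $Y\le X^{49/100}$, then \eqref{7.5} gives $\int_\grk f^2h^6\d\sigma\ll X^{5-1/100+\eps}$. In this case the contribution of $\grk$ is at most
$$\Bigl(\int f^2U\d\sigma\Bigr)^{1/2}\Bigl(\int f^8\d\sigma\Bigr)^{1/3}\Bigl(\int_\grk f^2h^6\d\sigma\Bigr)^{1/6}\ll X^{5-1/600+\eps}.$$

Suppose then that $Y>X^{49/100}$. It is here that we use Theorem \ref{t3}. If $f=|f_i|$ exceeds $\lam X^{1/2}$ at $(\alp,a/q)$, then by partial summation there is $\gam\in W^{-2}\dbZ$ with
$$F(a_i\alp,b_i\bet,\gam;CX)\gg\lam X^{1/2}\qquad(|\bet-a/q|\le X^{-2}),$$
where $C$ is a fixed integer. These intervals for $\bet$ have bounded overlap. Hence $\sigma\{f>\lam X^{1/2}\}\ll X^2Y^{-1}\lam^{\eps-72/7}$ for $1\le\lam\le X^{7/24}$. The total mass of $\sigma$ is $O(X^2/Y)$, and $41/4<72/7$, so
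$$\int_\grk f^{41/4}\d\sigma\ll X^{57/8}/Y.$$
Write $A=|\calQ|/X+X^{\eps-1/2}$. By H\"older's inequality, \eqref{7.3} and \eqref{7.4}, the contribution of $\grk$ is at most
\begin{multline*}
\Bigl(\int U\d\sigma\Bigr)^{1/2}\Bigl(\int f^6\d\sigma\Bigr)^{2/85}\Bigl(\int_\grk f^{41/4}\d\sigma\Bigr)^{32/85}\Bigl(\int h^{10}\d\sigma\Bigr)^{1/10}\\
\ll X^5A^{4/85}(AX/Y)^{81/170}.
\end{multline*}
If $Y\ge X^{2/3}$, then $AX/Y\ll1$ and \eqref{7.1} follows. Otherwise $A\ll X^{-1/3}$ and $AX/Y\ll X^{1/100+\eps}$, and the bound is $O(X^{5-1/100})$.
\end{proof}

\begin{lemma}\label{l7.2}
The estimate \eqref{7.1} holds when $3\le m\le5$.
\end{lemma}

\begin{proof}
Now $h$ depends only on $\alp$. We first treat $\alp\in\grN$, by the idea behind Br\"udern's pruning lemma \cite{Bru1988}. On summing over all numerators modulo $r$, we see that for $H\le X^{3/4}$,
$$\int_{\grN(H)}h^2\d\alp\ll HX^{-3}\sum_{r\le H}\#\{x,y\in\calX_8:r\mid a_8(x^3-y^3)\}\ll HX^{\eps-1}.$$
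Thus $\int_{\grN(H)}h\d\alp\ll H^{3/2}X^{\eps-2}$. For each $\alp$, the remark preceding \eqref{7.2} shows that $\sum_{q\in\calQ}q^{-1}\sum_a|f_1f_2(\alp,a/q)|\ll X^{2+\eps}$. Put $Y_0=\min\{Y,X^{3/4}\}$. On the shell of height $H$, Lemma \ref{l5.1} bounds $f_4,\ldots,f_7$ by $X^{1+\eps}H^{-1/3}$, and it bounds $f_3$ by $X^{1+\eps}\max\{H,Y_0\}^{-1/3}$. The shell therefore contributes to $\int|\calF|\d\sigma$ an amount
$$\ll X^{5+\eps}H^{1/6}\max\{H,Y_0\}^{-1/3}\ll X^{5+\eps}Y_0^{-1/6},$$
which is acceptable.

We turn to $\alp\in\grn$. Suppose that $m\in\{4,5\}$. Let $\Psi(\alp)$ be the product of the $f_i$ with $b_i=0$, restricted to $\grn$, and write $\widehat\Psi(n)=\int\Psi(\alp)e(n\alp)\d\alp$. By \eqref{5.5}, we have $\|\Psi\|_2^2\ll X^{59/12+3(m-4)/2+\eps}$. The contribution of $\grn$ to $\Gamma(q)$ is
$$\sum_\bfx c_q(Q(\bfx))\widehat\Psi\Bigl(\sum_{b_i\ne0}a_ix_i^3\Bigr),$$
where $c_q$ is Ramanujan's sum and $\bfx$ comprises the $8-m$ variables occurring in $Q$. Since $Q(\bfx)\ne0$, we have $\sum_{q\in\calQ}q^{-1}|c_q(Q(\bfx))|\ll X^\eps$. By Cauchy's inequality, Parseval's identity and \eqref{5.4}, the contribution to \eqref{7.1} is
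$$\ll X^\eps\bigl(X^{5-3(m-4)/2}\bigr)^{1/2}\|\Psi\|_2\ll X^{5-1/24+\eps}.$$

When $m=3$, we must estimate the integral of $f^5g^2h$ over $\alp\in\grn$. This time let $\Psi$ be the restriction of $g^{8/3}h^{4/3}$ to $\grn$. By \eqref{5.4} and \eqref{5.5}, we have $\|\Psi\|_1\ll X^2$ and $\|\Psi\|_2\ll X^{5/2-1/18+\eps}$. Writing $f=|f_i|$ and $s_j=x_1^j+x_2^j-x_3^j-x_4^j$, we have
$$\int f^4\Psi\d\sigma\le\sum_{\bfx\in\calX_i^4}|\widehat\Psi(a_is_3)|\,\#\{q\in\calQ:q\mid b_is_2\}.$$
As above, the terms with $s_2\ne0$ contribute $O(X^{5/2+\eps}\|\Psi\|_2)$. When $s_2=0$, put $u=x_1+x_2$, $v=x_3+x_4$ and $n=x_1^2+x_2^2$. Then
$$2s_3=(u-v)(3n-u^2-uv-v^2),$$
and the second factor is negative. So $s_2=s_3=0$ has only the $O(X^2)$ diagonal solutions. A given non-zero value of $s_3$ occurs $O(X^{1+\eps})$ times, since $u$ and the divisor $u-v$ determine $n$, and hence $\bfx$ up to order. There are $O(X^{2+\eps})$ solutions of $s_2=0$ in all. By Cauchy's inequality and Parseval's identity, they contribute
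$$\ll|\calQ|\bigl(X^2\|\Psi\|_1+X^{3/2+\eps}\|\Psi\|_2\bigr)\ll|\calQ|X^4.$$
H\"older's inequality now gives
$$\int_{\alp\in\grn}f^5g^2h\d\sigma\ll\bigl(|\calQ|X^4+X^{5-1/20}\bigr)^{3/4}\Bigl(\int f^8\d\sigma\Bigr)^{1/4}.$$
The last integral is $O(X^{5+\eps})$ by \eqref{7.3}, and this suffices when $Y<X^{2/3}$. When $Y\ge X^{2/3}$, Cauchy's inequality, \eqref{7.3} and \eqref{7.4} bound it by $O((YX^3)^{1/2}(X^7/Y)^{1/2})=O(X^5)$. In both cases \eqref{7.1} follows.
\end{proof}

\begin{lemma}\label{l7.3}
For any set $\calD$ of integers in $[1,LX]$ coprime to $W$, one has
$$\sum_{d\in\calD}|R_d|\ll_LX^5(|\calD|/X)^{\del/2}.$$
\end{lemma}

\begin{proof}
For moduli coprime to $W$, it follows from \eqref{6.1} that \eqref{7.1} holds with $E(q)$ in place of $\Gamma(q)$. By Lemma \ref{l6.1}, this version holds also for $1\le Y<X^{1/100}$. For each $k$, the number of $q\in[Y,2Y)$ with $kq\in\calD$ is $O((Y|\calD|)^{1/2})$. Hence, by \eqref{6.2},
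$$\sum_{d\in\calD}|R_d|\le\sum_k\frac1k\sum_{kq\in\calD}\frac{|E(q)|}q\ll X^5(|\calD|/X)^{\del/2}\sum_k\frac1k\sum_{2^j\le LX/k}(2^j/X)^{\del/2}.$$
The inner sum is $O(k^{-\del/2})$, and the lemma follows.
\end{proof}

\section{The Hasse principle in ten variables}
Until the final paragraph we suppose that $D$ is not a square. Let $\chi$ be the character of the field $K=\dbQ(\sqrt D)$, so that $r(n)=\sum_{d\mid n}\chi(d)$ counts the ideals of norm $n$. Lemma \ref{l7.3} does not give an asymptotic formula for the divisors of $\nu(\bfx)$ having order $X$. To handle these we use the function
$$\Delta(n,\chi)=\sup_{a>0,\ 1\le b\le e}\Bigl|\sum_{d\mid n,\ a<d\le ab}\chi(d)\Bigr|.$$
It satisfies $\Delta(uv,\chi)\le\Delta(u,\chi)\tau(v)$ for $(u,v)=1$. For a real non-principal character $\chi$, de la Bret\`eche and Tenenbaum \cite{BT2012} have shown that
\begin{equation}\label{8.1}
\sum_{n\le x}\Delta(n,\chi)^2\ll x(\log2x)^\eps.
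\end{equation}
Put $\Omega_2(n)=\sum_{p^j\|n}\min\{j,2\}$ and $G(n)=\Delta(n,\chi)(3/2)^{\Omega_2(n)/2}$. Then $G(uv)\le G(u)\tau(v)^2$ for $(u,v)=1$, and in particular $G\le\tau^2$. We transfer \eqref{8.1} to our sequence by the method of Erd\H os \cite{Erd1952}; compare \cite{NT1998}.

\begin{lemma}\label{l8.1}
One has $\sum_{\bfx\in\calS}G(\nu(\bfx))\ll X^5(\log X)^{1/4+\eps}$.
\end{lemma}

\begin{proof}
We use \eqref{6.2} only for $d\le X^{2/3}$, and with weights that are $O(X^\eps)$. By Lemma \ref{l7.3}, the remainders then contribute $O(X^{5-\del/7})$. Define $y$ by $\log y=(\log X)/(\log\log X)^2$. Write $\nu=\nu(\bfx)=uv$, where $u$ is the largest divisor of $\nu$ with no prime factor exceeding $y$.

By \cite{Lan1989}, for each $j$ there is $c_j$ with $\tau(n)^j\ll_j\sum_{d\mid n,\,d\le n^{1/4}}\tau(d)^{c_j}$. Applying this to $\nu$ and to $v$, we deduce from \eqref{6.2} that
\begin{equation}\label{8.2}
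\sum_{\bfx\in\calS}\tau(\nu)^4\ll X^5(\log X)^{O(1)},\qquad\sum_{\bfx\in\calS}\tau(v)^j\ll_jX^5(\log\log X)^{O_j(1)}.
\end{equation}
If $u>X^{1/4}$, then $\nu$ has a $y$-smooth divisor in $(X^{1/4},yX^{1/4}]$. By \eqref{6.2} and Rankin's device, the number of such $\bfx$ is
$$\ll X^{5-1/(4\log y)}\sum_{d\ y\text{-smooth}}\rho(d)d^{1/\log y-1}+X^{5-\del/7}\ll X^5e^{-(\log\log X)^2/5}.$$
By Cauchy's inequality and \eqref{8.2}, they contribute $O(X^5)$.

Let $\sum'$ denote summation over the remaining $\bfx$. For each $u\le X^{1/4}$, we apply an upper bound sieve of level $X^{1/4}$ to the $\bfx$ with $u\mid\nu$, sifting by the primes $p\le y$ with $p\nmid uW$. We may use the same sieve weights for all $w$ (see \cite[Fundamental Lemma 6.3]{IK2004}). Since $\pi_w(p)=1/p+O(p^{-13/10})$, the main term is $O(X^5\rho(u)^2/(u\log y))$. By Cauchy's inequality and \eqref{8.1},
$$\sideset{}{'}\sum G(u)\ll\frac{X^5}{\log y}\Bigl(\sum_{u\le X}\frac{\Delta(u,\chi)^2}u\Bigr)^{1/2}\Bigl(\sum_{u\le X}\frac{(3/2)^{\Omega_2(u)}\rho(u)^4}u\Bigr)^{1/2}\ll X^5(\log X)^{1/4+\eps}.$$
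Finally, H\"older's inequality gives
$$\sideset{}{'}\sum G(\nu)\le\Bigl(\sideset{}{'}\sum G(u)\Bigr)^{1-\eps}\Bigl(\sum_{\bfx\in\calS}\tau(\nu)^4\Bigr)^{\eps/2}\Bigl(\sum_{\bfx\in\calS}\tau(v)^{4/\eps}\Bigr)^{\eps/2},$$
and the lemma follows from \eqref{8.2}.
\end{proof}

For a large fixed number $L$, let $r_L(\nu)$ be the sum of $\chi(d)$ over the divisors $d$ of $\nu$ for which both $d$ and $\nu/d$ exceed $X/L$.

\begin{lemma}\label{l8.2}
For each fixed $L$, one has $\sum_{\bfx\in\calS}|r_L(\nu(\bfx))|=o(X^5)$.
\end{lemma}

\begin{proof}
The divisors in question lie in $(X/L,CLX]$ for some constant $C$, so $r_L(\nu)\ll_L\Delta(\nu,\chi)$. By Lemma \ref{l8.1}, the $\bfx$ with $\Omega_2(\nu)\ge\frac32\log\log X$ contribute
$$\ll_LX^5(\log X)^{\frac14-\frac34\log\frac32+\eps}\ll X^5(\log X)^{-1/20}.$$

Let $\calD$ be the set of $d\in(X/L,CLX]$ with $(d,W)=1$ and $\omega(d)\le\frac34\log\log X$. Since $\omega(d)+\omega(\nu/d)\le\Omega_2(\nu)$, the other $\bfx$ contribute at most $2\sum_{d\in\calD}A_d$. By the Hardy-Ramanujan theorem, $|\calD|=o(X)$. As $\rho^2$ has bounded mean, Cauchy's inequality gives $\sum_{d\in\calD}\rho(d)/d=o(1)$. Now \eqref{6.2} and Lemma \ref{l7.3} show that $\sum_{d\in\calD}A_d=o(X^5)$.
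\end{proof}

\begin{proof}[The proof of Theorem \ref{t1}]
Let $\bfx\in\calS$. When $p>p_0$ and $p^j\|\nu$, the Hilbert symbol in \eqref{5.2} equals $\chi(p)^j$. At all other places it equals $1$, so the product formula gives $\chi(\nu)=1$. Therefore
$$r(\nu)=2\sum_{d\mid\nu,\ d\le X/L}\chi(d)+r_L(\nu).$$
Let $\chi_W$ be the restriction of $\chi$ to the integers coprime to $W$. By \eqref{6.1},
$$\sum_{d\le X/L}\chi_W(d)\pi_w(d)=\Bigl(\sum_{k=1}^\infty\frac{\chi_W(k)}k\Bigr)\prod_{p>p_0}\Bigl(1+\sum_{j=1}^\infty\frac{\chi(p^j)\kap_w(p^j)}{p^j}\Bigr)+o(1),$$
uniformly in $w$. The first factor is positive, and the product is at least $\prod_{p>p_0}(1-2p^{-13/10})$. We apply \eqref{6.2}, Lemma \ref{l7.3} (with $1$ in place of $L$) and Lemma \ref{l8.2}. They give positive constants $c$ and $c'$, independent of $L$, such that
$$\sum_{\bfx\in\calS}r(\nu(\bfx))\ge\bigl(c-c'L^{-\del/2}+o(1)\bigr)X^5.$$
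On fixing $L$ sufficiently large, we conclude that this sum is $\gg X^5$.

It remains to pass from ideals to solutions. If $r(\nu(\bfx))>0$, then \eqref{5.2} holds at every place, so $-Q(\bfx)/d_1$ is the norm of some $\xi\in K$. In particular there is a fractional ideal $\mathfrak e$ of norm $Q_0/|d_1|$, which we fix independently of $\bfx$. For each ideal $\mathfrak a$ of norm $\nu$, the fractional ideal $\mathfrak a\mathfrak e(\xi)^{-1}$ has norm $1$, and so equals $\mathfrak b/\overline{\mathfrak b}$ for some $\mathfrak b$. Write $\mathfrak b=(\zeta)\mathfrak c$, with $\mathfrak c$ in a fixed set of representatives of the ideal classes. Then $\xi'=\xi\zeta/\overline\zeta$ has the same norm as $\xi$, and generates $\mathfrak a\mathfrak e\overline{\mathfrak c}/\mathfrak c$. After multiplying by a unit of norm $1$, we may suppose that both conjugates of $\xi'$ are $O(X)$. On writing $\xi'=z_1+z_2\sqrt D/d_1$, we obtain a rational solution of \eqref{5.1} of size $O(X)$ and with bounded denominator. Since $\xi'$ and $\mathfrak c$ determine $\mathfrak a$, each $\bfx$ yields $\gg r(\nu(\bfx))$ such solutions. Clearing a fixed denominator, we find that $N(B)\gg B^5$.

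Suppose finally that $D$ is a square. Then $d_1z_1^2+d_2z_2^2$ is a product of two independent rational linear forms. Each $\bfx\in\calS$, together with a divisor $d\in(X/L,2X/L]$ of $\nu(\bfx)$, therefore gives a solution of \eqref{5.1} of size $O_L(X)$ and with bounded denominator, and these solutions are distinct. By \eqref{6.1}, the sum of $\pi_w(d)$ over the integers in this range coprime to $W$ is
$$\frac{\varphi(W)}W(\log2)\sum_{q=1}^\infty\frac{\kap_w(q)}q+o(1)\gg1.$$
For large fixed $L$, it follows from \eqref{6.2} and Lemma \ref{l7.3} that there are $\gg X^5$ pairs $(\bfx,d)$. Thus $N(B)\gg B^5$ in this case too.
\end{proof}

\end{document}
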